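\documentclass[12pt,reqno]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,microtype}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Bc}{B_{\mathrm{crys}}}
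\newcommand{\Bs}{B_{\mathrm{st}}}
\newcommand{\Ds}{D_{\mathrm{st}}}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\begin{document}

\title[Kummer-faithfulness of closed subfields of $\Cp$]{Tilts, periods and Kummer-faithfulness of closed subfields of $\Cp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozeki and Taguchi proposed to detect Kummer-faithfulness by the vanishing of the Galois coinvariants of \'etale cohomology in positive degree, a property called quasi-high Kummer-faithfulness.
Yamamura proved that the two notions agree for discretely valued closed subfields of $\Cp$ and asked how far this extends.
We prove that they agree for every closed subfield of $\Cp$, and we determine exactly which closed subfields satisfy them.
The main tool is a theorem in $p$-adic Hodge theory over non-discretely valued fields: the inertia group of a closed subfield $F\subseteq\Cp$ fixes no nonconstant Frobenius eigenvector in $\Bs$ if and only if the tilt of $F$ is trivial, and this is equivalent to an explicit condition on ramification.
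We also classify the quasi-highly Kummer-faithful Galois extensions of $p$-adic local fields, and show that without completeness neither notion implies the other.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section*{Introduction}

Many reconstruction procedures in anabelian geometry recover functions and points from their Kummer classes.
Mochizuki \cite{Mo} called a field Kummer-faithful if no information is lost in this step (cf.\ Definition \ref{def:KF}), and such fields serve as base fields in, for instance, \cite{Ho}.
Ozeki and Taguchi \cite{OT} sought a description of these fields by Galois representations.
They called a field $k$ of characteristic zero quasi-highly Kummer-faithful if
\[
H^i(X_{\overline k},\Q_\ell)_{G_{k'}}=0\qquad(i>0)
\]
for all primes $\ell$ and all proper smooth varieties $X$ over all finite extensions $k'/k$.

Yamamura \cite{Ya} recently proved that sub-$p$-adic fields have this property.
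He also proved that it is equivalent to Kummer-faithfulness for complete discrete valuation fields of mixed characteristic with residue field algebraic over $\F_p$, that is, for the discretely valued closed subfields of $\Cp$.
Problem (B) of his paper asks for the classes of fields on which the two notions agree.
We solve this problem for all closed subfields of $\Cp$.

\begin{introthm}[Theorem \ref{thm:main}]
Let $F$ be a closed subfield of $\Cp$ with residue field $\underline F$, and let $L=F\cap\Qbar$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $F$ is Kummer-faithful.
\item $F$ is quasi-highly Kummer-faithful.
\item For every finite extension $F'/F$, every $d$-dimensional proper smooth variety $X$ over $F'$, every prime $\ell$, every $i\neq 2d$ and every integer
\[
r\notin[\max(0,i-d),\ \max(0,\min(i-1,d-1))],
\]
we have $H^i(X_{\overline F},\Q_\ell(r))^{G_{F'}}=0$.
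\item For every finite extension $F'/F$, every elliptic curve $A$ over $F'$ and every prime $\ell$, the group $A(F')[\ell^\infty]$ is finite.
\item We have $\ell^\infty\nmid[L:\Q_p]$ for all $\ell\neq p$ and $p^\infty\nmid[\underline F:\F_p]$, and $F$ has trivial tilt.
\end{enumerate}
\end{introthm}

Here $F$ has \emph{trivial tilt} if no nonzero element of its maximal ideal has a compatible system of $p$-power roots in $F$.
This is automatic for a discrete valuation.
It also holds for some fields with infinite wild ramification and $p$-divisible value group, and it fails for some fields which are not perfectoid (cf.\ Example \ref{ex}).

The difficulty lies in the case $\ell=p$.
A variety over $F$ need not descend to a discretely valued field, and the classical computation of the Galois invariants of the period rings is not available over $F$.
We determine exactly when that computation remains valid for Frobenius eigenvectors.
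Let $G^t$ be the ramification subgroups of $G_{\Q_p}$ in the upper numbering, and let $L_t$ be the subfield of $L$ fixed by $G^t$.

\begin{introthm}[Theorems \ref{thm:tilt}, \ref{thm:periods}]
For $F$ and $L$ as above, the following conditions are equivalent:
\begin{enumerate}
\item $F$ has trivial tilt.
\item We have $L_t=L$ for large $t$, and for every $u>0$ there is $w$ with $0<w<u$ and
\[
\int_w^u[L_t:L_w]\,dt<\infty .
\]
\item For all $h\geq1$ and $d\in\Z$, every element of $\Bs^{\varphi^h=p^d}$ fixed by the inertia group of $F$ lies in $\Q_{p^h}$.
\end{enumerate}
\end{introthm}

Condition (i) concerns only eigenvectors of slope one, while (iii) concerns all slopes.
To pass from one to the other, we factor an invariant eigenvector into factors of degree one on the Fargues--Fontaine curve.
Each factor is invariant only up to a character, so it gives an element of the tilt of an infinite abelian extension of $F$.
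Criterion (ii) allows us to descend the nontriviality of the tilt along this extension.
To deduce Theorem A, we approximate a variety over $F$ by one over a finite extension of $\Q_p$ and apply the weight estimate of \cite{Ya}.

Next, we consider algebraic extensions of $\Q_p$ without completing them.
For $\pi\in\Q_p^\times$ not a root of unity, let $L_\pi$ be the $\Z_p$-extension of $\Q_p$ in which $\pi$ is a universal norm.

\begin{introthm}[Theorem \ref{thm:galois}]
Let $L$ be a Galois extension of a finite extension of $\Q_p$.
Then $L$ is quasi-highly Kummer-faithful if and only if $\ell^\infty\nmid[L:\Q_p]$ for all $\ell\neq p$ and $L$ contains no $L_\pi$ with $\pi\in\Q_p$ a Weil integer of positive weight.
\end{introthm}

Without completeness, both implications between (i) and (ii) of Theorem A fail.

\begin{introthm}[Propositions \ref{prop:ex1}, \ref{prop:ex2}]
\leavevmode
\begin{enumerate}
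\item For every $m\geq1$ there is a Kummer-faithful $\Z_p$-extension of $\Q_p$ which is not quasi-highly Kummer-faithful, although the required coinvariants vanish in degrees $1,\dots,m$.
\item The field $\Q_p((1+p)^{1/p^\infty})$ is quasi-highly Kummer-faithful but not Kummer-faithful.
\end{enumerate}
\end{introthm}

We comment on earlier work.
Over local fields, condition (iv) of Theorem A goes back to Lutz and Mattuck \cite{Ma}, and condition (iii) of Theorem B to Tate \cite{Ta} and Fontaine.
A hypothesis of the same form as trivial tilt occurs in Hartl's theorem on weak admissibility in equal characteristic \cite[\S2.5]{Ha}.
Our construction of elements of the tilt is modelled on the field of norms \cite{Wi}, and the function $\rho$ of \S1 is suggested by the description of ramification by discs in \cite{AS}.
The case of infinite conductor belongs to the theory of deeply ramified fields \cite{CG}.
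The second field in Example \ref{ex} is related to the phenomena found by Kedlaya and Temkin \cite{KT}.
Determinants were used to study torsion over infinite Galois extensions by Kubo and Taguchi \cite{KuT}, and criteria involving Weil numbers for Lubin--Tate extensions are due to Ozeki \cite{Oz1,Oz2}; the ``if'' part of Theorem C follows this approach.

We prove no new case of the monodromy weight conjecture: the range of twists in Theorem A is the one obtained in \cite{Ya} for local fields.
We also do not treat complete fields which cannot be embedded in $\Cp$.

\section{Notations and conventions}

\noindent\textbf{Fields:}

We fix a prime $p$ and normalize the valuation $v$ of $\Cp$ by $v(p)=1$.
Algebraic extensions of $\Q_p$ are taken inside $\Qbar$, and their degrees are supernatural numbers.
An MLF is a finite extension $K$ of $\Q_p$, and $e_K$ is its absolute ramification index.
For a subfield $k\subseteq\Cp$, we write $\cO_k$, $\fm_k$ and $\underline k$ for its valuation ring, maximal ideal and residue field.
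By the theorem of Ax--Sen--Tate, every closed subfield $F\subseteq\Cp$ is the completion $\widehat L$ of a unique algebraic extension $L$, namely $L=F\cap\Qbar$.

We shall use the following form of descent.
If $M/L$ is a finite Galois extension of algebraic extensions of $\Q_p$, then any finite subset of $M$ lies in an MLF $K'\subseteq M$ which is Galois over an MLF $K\subseteq L$ with
\begin{equation}\label{eq:descent}
\Gal(M/L)\xrightarrow{\ \sim\ }\Gal(K'/K).
\end{equation}

\noindent\textbf{Galois groups:}

We put $G=G_{\Q_p}$ and identify $G_{\widehat L}$ with $G_L\subseteq G$.
We write $\varepsilon$ for the $p$-adic cyclotomic character, and $\log:\Cp^\times\to\Cp$ for the logarithm with $\log p=0$.
For $t>0$ we put $L_t=L\cap\Qbar^{G^t}$.
We say that $L$ has \emph{finite conductor} if $G^t\subseteq G_L$ for some $t$.

\medskip
\noindent\textbf{Tilts:}

An element of $\Cp^\flat$ is a sequence $x=(x^{(m)})_{m\geq0}$ in $\Cp$ with $(x^{(m+1)})^p=x^{(m)}$, and $v(x)=v(x^{(0)})$.
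We write $\cO^\flat\supseteq\fm^\flat$ for the valuation ring and its maximal ideal.
For $x,y\in\cO^\flat$ and $0\leq c\leq p^m$, we have
\begin{equation}\label{eq:cong}
v(x-y)\geq c\iff v(x^{(m)}-y^{(m)})\geq c/p^m .
\end{equation}
A closed subfield $F$ has trivial tilt if and only if $(\fm^\flat)^{G_F}=0$.

\medskip
\noindent\textbf{Cohomologies and weights:}

Varieties are geometrically integral.
From now on $H^i(X,\Q_\ell)$ denotes the \'etale cohomology of $X$ over an algebraic closure of its base field, and $0\leq i\leq 2\dim X$.
We put
\[
J(i,d)=[\max(0,i-d),\ \max(0,\min(i-1,d-1))].
\]
A $q$-Weil integer of weight $w\in\Z$ is an algebraic integer all of whose complex absolute values equal $q^{w/2}$; we omit $q$ if $q=p$.
If $K$ is an MLF with $|\underline K|=q=p^f$, the eigenvalues and weights of a $\varphi$-module over $W(\underline K)[1/p]$ are those of $\varphi^f$, weights being taken with respect to $q$.

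\section{Tilts and ramification}

In this section, we characterize the closed subfields of $\Cp$ with trivial tilt in terms of ramification.
We then show that this property is preserved by certain infinite abelian extensions.

For an MLF $K$, put
\[
\mu_K(t)=[G^t:G^t\cap G_K]^{-1}=[K:K_t]^{-1},\qquad
\Psi_K(w)=\int_0^w\mu_K(t)\,dt .
\]
The function $\mu_K$ is nondecreasing, with values in $[1/e_K,1]$, and $e_K\Psi_K$ is the Herbrand function $\psi_{K/\Q_p}$.
We recall two standard formulas, which do not require any extension to be Galois (cf.\ \cite[\S1.1]{Wi}, \cite[Appendice]{De}).
First,
\begin{equation}\label{eq:H1}
G^w\cap G_K=G_K^{\,e_K\Psi_K(w)} .
\end{equation}
Second, let $K'/K$ be finite, $K_1/K$ its maximal unramified subextension, and $\pi'$ a uniformizer of $K'$.
Then
\begin{equation}\label{eq:H2}
\Psi_K(w)=\sum_\sigma\min\bigl(\Psi_{K'}(w),\ v(\sigma\pi'/\pi'-1)\bigr),
\end{equation}
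where $\sigma$ runs over the $K_1$-embeddings $K'\to\Qbar$.

In the remainder of this section, $L$ is an algebraic extension of $\Q_p$.

\begin{defn}
Let $u>0$.
We say that $L$ is \textbf{divergent at $u$} if $\int_w^u[L_t:L_w]\,dt=\infty$ for every $w$ with $0<w<u$.
Here an infinite degree is read as $\infty$.
\end{defn}

\begin{lem}\label{lem:ratio}
Let $K$ run over the directed set of MLF's contained in $L$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $L$ is divergent at $u$.
\item For every $0<w<u$, the ratio $\Psi_K(u)/\Psi_K(w)$ tends to $\infty$.
\item For every $0<w<u$, this ratio is unbounded.
\end{enumerate}
\end{lem}
\begin{proof}
For $t\geq w$ we have
\[
\mu_K(t)/\mu_K(w)=[K_t:K_w]=[G^w:G^t(G^w\cap G_K)],
\]
and this number increases with $K$ to $[L_t:L_w]$.
Since $\Psi_K(w)\leq w\mu_K(w)$, the ratio is at least $w^{-1}\int_w^u[K_t:K_w]\,dt$.
Thus (i)$\Rightarrow$(ii) follows by monotone convergence, and (ii)$\Rightarrow$(iii) is clear.

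Suppose that $c=\int_w^u[L_t:L_w]\,dt$ is finite, and take $w<w'<u$.
Then $\Psi_K(u)-\Psi_K(w')\leq c\mu_K(w)$ and $\Psi_K(w')\geq(w'-w)\mu_K(w)$.
Hence (iii) fails for $w'$.
\end{proof}

For $s\geq0$, let $v_s(\sum c_jT^j)=\min_j(v(c_j)+js)$ be the Gauss valuation on $\Cp[T]$.
Let $K$ be an MLF with uniformizer $\pi$, and let $a\in\cO_K$.
Write $a=f(\pi)$ with $f\in W(\underline K)[X]$, and put
\[
\rho(a,w)=\min\Bigl(1,\ v_{\Psi_K(w)}\bigl(f(\pi(1+T))-a\bigr)\Bigr)\qquad(w\geq0).
\]

\begin{lem}\label{lem:rho}
The number $\rho(a,w)$ depends only on $w$ and on the class of $a$ in $\cO_{\Qbar}/p=\cO_{\Cp}/p$.
It has the following properties:
\begin{enumerate}
\item $\rho(a,w)$ is continuous and nondecreasing in $w$, and $\rho(a^p,w)=\min(1,p\rho(a,w))$.
\item If $a\in\cO_K$ and $0<w<u$, then
\[
\rho(a,w)\geq\min(1,\Psi_K(w)),\qquad \rho(a,u)\leq\rho(a,w)\,\Psi_K(u)/\Psi_K(w).
\]
\item If $0<v(a)<1$, then $\rho(a,0)=v(a)$.
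\item If $a\in\cO_K$, $n\geq0$ and $p^n\Psi_K(w)\leq\delta\leq\rho(a,w)$, then there is $b\in\cO_K$ with $v(a-b^{p^n})\geq\delta/2$.
\end{enumerate}
\end{lem}
\begin{proof}
For fixed $K$ and $\pi$, the class of $a$ modulo $p$ determines $f$ modulo $(p,X^{e_K})$.
It therefore determines $f(\pi(1+T))$ modulo $p$.

Let $K\subseteq K'$, with uniformizers $\pi,\pi'$ and relative ramification index $e$; the case $K=K'$ is allowed.
Write $\pi=\eta(\pi')$, where $\eta=X^e\eta_0\in W(\underline{K'})[X]$ and $\eta_0(0)$ is a unit.
By Weierstrass preparation, $\eta(X)-\pi$ is the product of a unit of $\cO_{K_1}[[X]]$ and $\prod_\sigma(X-\sigma\pi')$.
Define a polynomial $S$ by $\eta(\pi'(1+T))=\pi(1+S(T))$, and put $s=\Psi_K(w)$, $s'=\Psi_{K'}(w)$.
Then $S(0)=0$, and \eqref{eq:H2} gives $v_{s'}(S)=s$.
It follows that $v_{s'}(Q\circ S)=v_s(Q)$ for every polynomial $Q$.
Indeed, the inequality $\geq$ is clear.
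If $n\geq1$ and $j$ are the largest exponents at which $v_{s'}(S)$ and $v_s(Q)$ are attained, then the term of degree $nj$ gives equality.
Taking $Q=f(\pi(1+T))-a$, we see that $(K,\pi,f)$ and $(K',\pi',f\circ\eta)$ give the same value of $\rho$.

Assertion (i) follows from the definition and the additivity of the $p$-th power modulo $p$.
Assertion (ii) holds because $f(\pi(1+T))-a$ has integral coefficients and no constant term.

Write $f\equiv\sum_{j<e_K}[c_j]X^j$ modulo $(p,X^{e_K})$, with $c_j\in\underline K$.
Modulo $p$, the coefficient of $T^{p^k}$ in $f(\pi(1+T))$ is
\begin{equation}\label{eq:coeff}
\sum_j[c_j]\binom{j}{p^k}\pi^j .
\end{equation}
The binomial coefficient is prime to $p$ if $p^k$ exactly divides $j$, and is divisible by $p$ if $p^{k+1}\mid j$.
Taking for $j$ the least index with $c_j\neq0$, we obtain (iii).

For (iv), we may assume that $c_j\neq0$ for some $j$ with $p^n\nmid j$, since otherwise $a$ is a $p^n$-th power modulo $p$.
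Take the least such $j$, and let $p^k$ exactly divide it.
Then $k<n$, and \eqref{eq:coeff} has valuation $j/e_K$.
Hence
\[
\delta\leq\rho(a,w)\leq j/e_K+p^k\Psi_K(w)\leq j/e_K+\delta/p ,
\]
so that $j/e_K\geq\delta/2$.
Since $a$ is a $p^n$-th power modulo $\pi^j$, this proves (iv).
\end{proof}

\begin{thm}\label{thm:tilt}
The field $\widehat L$ has trivial tilt if and only if $L$ has finite conductor and is not divergent at any $u>0$.
\end{thm}
\begin{proof}
\emph{Step 1: an element of the tilt forces divergence.}
Suppose that $G^{u_0}\subseteq G_L$ and that $G_L$ fixes a nonzero $x\in\fm^\flat$.
By Lemma \ref{lem:rho}(i), the limit $\rho(x,w)=\lim_m p^m\rho(x^{(m)},w)$ exists in $[0,\infty]$ and satisfies
\[
\min(p^m,\rho(x,w))=p^m\rho(x^{(m)},w).
\]
In particular, $\rho(x,w)$ is continuous in $w$.
Each $x^{(m)}$ is congruent modulo $p$ to an element of an MLF $K^{[m]}\subseteq L$, and $\Psi_{K^{[m]}}(u_0+1)\geq1$.
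Thus Lemma \ref{lem:rho}(ii) and (iii) give $\rho(x,u_0+1)=\infty$ and $\rho(x,0)=v(x)<\infty$.
Let $u>0$ be the least number with $\rho(x,u)=\infty$.
For $0<w<u$, Lemma \ref{lem:rho}(ii) gives
\[
p^m=p^m\rho(x^{(m)},u)\leq\rho(x,w)\,\Psi_{K^{[m]}}(u)/\Psi_{K^{[m]}}(w).
\]
Since $\rho(x,w)$ is finite, $L$ is divergent at $u$ by Lemma \ref{lem:ratio}.

\emph{Step 2: divergence produces an element of the tilt.}
Suppose that $L$ is divergent at $u$.
We construct $a_j\in\cO_L$, integers $0=m_0\leq m_1\leq\cdots$ and numbers $R_j=2^jR_0$ such that $0<v(a_0)<R_0/2$ and
\begin{equation}\label{eq:induct}
p^{m_j}\rho(a_j,u)\geq2R_j,\qquad
p^{m_j}\,v\bigl(a_j-a_{j+1}^{\,p^{m_{j+1}-m_j}}\bigr)\geq R_j/2 .
\end{equation}
We have $e_K\Psi_K(w)\geq w$, so $e_K\Psi_K(u)$ tends to $\infty$ by Lemma \ref{lem:ratio}.
So does $e_K$, since $\Psi_K(u)\leq u$.
Choose $K\subseteq L$ with $e_K\geq6$ and $e_K\Psi_K(u)\geq5$.
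Let $a_0$ be a uniformizer of $K$, and put $R_0=3/e_K$.
Then $\rho(a_0,u)=\min(1,1/e_K+\Psi_K(u))\geq2R_0$.

Given $a_j$ and $m_j$, put $\delta=R_j/p^{m_j}$ and $u'=\max(1,u)$.
By continuity, there is $0<w<u$ with $\rho(a_j,w)\geq\delta$.
By Lemma \ref{lem:ratio}, there is an MLF $K\subseteq L$ containing $a_j$ with
\[
\Psi_K(u)/\Psi_K(w)\geq\max(4pu',\ u/\delta).
\]
Then $\Psi_K(w)\leq\delta$.
Take $n\geq0$ with $p^n\Psi_K(w)\leq\delta<p^{n+1}\Psi_K(w)$.
Put $m_{j+1}=m_j+n$, and let $a_{j+1}\in\cO_K$ be given by Lemma \ref{lem:rho}(iv).
The second inequality of \eqref{eq:induct} holds by construction.
The first one, for $j+1$, follows from
\[
\rho(a_{j+1},u)\geq\min(1,\Psi_K(u))\geq\Psi_K(u)/u'\geq4p\Psi_K(w)>4\delta/p^n .
\]

Choose $x_j\in\cO^\flat$ with $x_j^{(m_j)}=a_j$.
By \eqref{eq:cong} and \eqref{eq:induct},
\[
v(x_{j+1}-x_j)\geq R_j/2,\qquad v(gx_j-x_j)\geq p^{m_j}\geq2R_j\quad(g\in G_L).
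\]
Thus the $x_j$ converge to a $G_L$-invariant element of valuation $v(a_0)$.

\emph{Step 3: infinite conductor.}
In this case $G^t\cap G_L$ has infinite index in $G^t$ for all $t$, because an open subgroup of $G^t$ contains $G^{t'}$ for large $t'$.
Hence $\Psi_K(w)$ tends to $0$ for every $w$, and $e_K$ is unbounded.
Given $a\in\cO_L$, choose $w$ with $\rho(a,w)=1$, and then $K\ni a$ with $p\Psi_K(w)\leq1$.
Lemma \ref{lem:rho}(iv) gives $b\in\cO_L$ with $v(a-b^p)\geq1/2$.
Starting from $a_0$ with $0<v(a_0)<1/2$, we obtain $a_j\in\cO_L$ with $v(a_j-a_{j+1}^p)\geq1/2$.
As in Step 2, elements $x_j$ with $x_j^{(j)}=a_j$ converge to a nonzero invariant element of $\fm^\flat$.
\end{proof}

\begin{cor}\label{cor:stable}
Let $M/L$ be finite or unramified.
If $\widehat L$ has trivial tilt, then so has $\widehat M$.
\end{cor}
\begin{proof}
In the finite case, the product of the conjugates of an element of $(\fm^\flat)^{G_M}$ is fixed by $G_L$.
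In the unramified case, the groups $G^t\cap G_L$ for $t>0$ do not change, and the criterion of Theorem \ref{thm:tilt} depends only on these groups.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $M/L$ be an abelian extension with topologically finitely generated Galois group, and assume that $M$ has finite conductor.
If $\widehat L$ has trivial tilt, then so has $\widehat M$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:tilt}, it suffices to show that $L$ is divergent at $u$ whenever $M$ is.
Let $\Gal(M/L)$ have $d$ topological generators, and fix $0<w<u$.
By \eqref{eq:descent}, a cofinal set of MLF's $K'\subseteq M$ are abelian over an MLF $K\subseteq L$, with a Galois group $\Gamma$ generated by $d$ elements.

For $b>0$, let $n(b)$ be the order of the ramification group $\Gamma^{e_Kb}$.
By \eqref{eq:H1}, we have $\Psi_{K'}(t)=\int_0^{\Psi_K(t)}n(b)^{-1}\,db$.
Put $\alpha=\Psi_K(w)$, $\beta=\Psi_K(u)$ and $R=\beta/\alpha$.
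Since $n$ is nonincreasing,
\[
\frac{\Psi_{K'}(u)}{\Psi_{K'}(w)}\leq\frac{\beta/n(\beta)}{(\alpha/2)/n(\alpha/2)}=2R\,\frac{n(\alpha/2)}{n(\beta)} .
\]
By local class field theory, $\Gamma^{e_Kb}$ is the image of $\{a\in K\mid v(a-1)\geq b\}$.
If $v(a-1)\geq b$, then $v(a^p-1)\geq b^*:=\min(pb,b+1)$.
Since every subgroup of $\Gamma$ has $d$ generators, we obtain $n(b)\leq p^dn(b^*)$.
Starting from $\alpha/2$, at most $\log(2R)/\log(p)+u+2$ iterations of $b\mapsto b^*$ (with real logarithms) lead to a number $\geq\beta$, because $\beta\leq u$.
Therefore
\[
\Psi_{K'}(u)/\Psi_{K'}(w)\leq2R\,(2Rp^{u+2})^d .
\]
By Lemma \ref{lem:ratio}, the left-hand side tends to $\infty$.
Thus $R$ is unbounded, and $L$ is divergent at $u$.
\end{proof}

The next lemma replaces Tate's theorem on ramified $\Z_p$-extensions.

\begin{lem}\label{lem:tate}
Assume that $L$ has finite conductor.
If $z\in\Cp$ satisfies $gz-z\in\Q_p$ for all $g\in G_L$, then $z$ is fixed by $G^w$ for large $w$.
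\end{lem}
\begin{proof}
The map $\psi(g)=gz-z$ is a continuous homomorphism on $G_L$.
Let $G^{u_0}\subseteq G_L$, put $w=u_0+6$, and suppose that $\psi(G^w)\neq0$.
After scaling $z$, we have $\psi(G_L)=\Z_p$.
Choose $n\geq2$ with $\psi(G^w)\not\subseteq p^n\Z_p$.
Let $M/L$ be the cyclic extension of degree $p^n$ defined by $\psi$.

The group $G_M$ fixes $z$ modulo $p^n$.
By Ax's estimate \cite{Ax}, whose constant is $p/(p-1)^2\leq2$, there is $z'\in M$ with $v(z-z')\geq n-2$.
Take $\gamma\in G_L$ with $\psi(\gamma)=1$.
Then
\[
y=p^{2-n}(1+z'-\gamma z')\in\cO_M,\qquad\Tr_{M/L}(y)=p^2 .
\]
Choose $K'/K$ as in \eqref{eq:descent} with $y\in K'$.
Since $p^2$ is the trace of an integer, the different $\mathfrak d$ of $K'/K$ satisfies $v(\mathfrak d)<3$.
By \eqref{eq:H2},
\[
\Psi_K(w)-\Psi_{K'}(w)\leq\sum_{\sigma\neq1}v(\sigma\pi'/\pi'-1)\leq v(\mathfrak d)<3 .
\]
On the other hand, $\mu_K\geq\mu_{K'}$ everywhere, and $\mu_K(t)=1$, $\mu_{K'}(t)\leq1/2$ for $u_0\leq t\leq w$.
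Hence the left-hand side is at least $3$, a contradiction.
\end{proof}

\begin{ex}\label{ex}
Let $(c_n)_{n\geq0}$ be a nondecreasing sequence of integers with $1\leq c_n\leq p^n$.
Define $L=\Q_p(\pi_1,\pi_2,\dots)$ by
\[
\pi_0=p,\qquad\pi_{n+1}^p-\pi_n^{c_n}\pi_{n+1}=\pi_n .
\]
Each step is totally ramified of degree $p$, so $L$ has value group $\Z[1/p]$.
The Newton polygon of the differences of the roots shows that $\Q_p(\pi_{n+1})/\Q_p(\pi_n)$ has the single break $i_n=pc_n/(p-1)-1$.
Hence $[L_t:\Q_p]=p^{\#\{n\,\mid\,u_n<t\}}$, where $u_0=i_0$ and $u_n-u_{n-1}=(i_n-i_{n-1})/p^n$.
\begin{enumerate}
\item If $c_n=1$, then $L_t=\Q_p$ for $t\leq1/(p-1)$ and $L_t=L$ otherwise.
Thus $\widehat L$ has trivial tilt, and it satisfies condition (v) of Theorem A.
\item If $c_n=n+1$, then $u=\lim u_n$ is finite.
Each interval $(u_{n-1},u_n]$ contributes $p/(p-1)$ to $\int[L_t:\Q_p]\,dt$, so $L$ is divergent at $u$.
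Thus $\widehat L$ has nontrivial tilt.
It is not perfectoid, since $L$ has finite conductor.
\end{enumerate}
\end{ex}

\section{Galois invariants of period rings}

In this section, we complete the proof of Theorem B.

Fix $h\geq1$.
Let $E=\Q_{p^h}$ be the unramified extension of degree $h$, and put $P_d=(\Bc^+)^{\varphi^h=p^d}$.
Let $\theta:\Bc^+\to\Cp$ be Fontaine's map, and let $t\in P_h$ be the period of $\Z_p(1)$, so that $\Bc=\Bc^+[1/t]$.
We use the following results of Fargues and Fontaine (cf.\ \cite[Chapters 4 and 6]{FF}, in particular Th\'eor\`eme 6.2.1).
\begin{enumerate}[label=(P\arabic*)]
\item We have $P_0=E$. For $d\geq1$, every nonzero element of $P_d$ is a product of $d$ elements of $P_1$, uniquely up to order and multiplication by $E^\times$.
\item There is a $G_E$-equivariant bijection $\fm^\flat\to P_1$ taking $0$ to $0$. Moreover, $y\mapsto\log[y]$ is a $G$-equivariant isomorphism $1+\fm^\flat\to(\Bc^+)^{\varphi=p}$.
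\item The kernel of $\theta$ on $P_1$ is a line $Et_E$, on which $G_E$ acts by the Lubin--Tate character $\chi_E$ attached to $p$. For $h=1$ we may take $t_E=t$.
\end{enumerate}
By local class field theory, $\chi_E(G^w)$ is open in $\cO_E^\times$ for every $w>0$.

\begin{prop}\label{prop:lines}
Let $F\subseteq\Cp$ be a closed subfield which contains $E$ and has trivial tilt.
If $G_F$ stabilizes a line $Es\subseteq P_1$, then $Es=E\varphi^j(t_E)$ for some $j$.
\end{prop}
\begin{proof}
Write $F=\widehat L$.
Then $L$ has finite conductor by Theorem \ref{thm:tilt}.
By (P3), it suffices to derive a contradiction from the assumption that $\theta(\varphi^js)\neq0$ for all $0\leq j<h$.

Write $gs=\chi(g)s$.
Since $\chi(g)=g\theta(s)/\theta(s)$, the character $\chi$ is continuous with values in $\cO_E^\times$.
For $a\in E$, put $z_a=\sum_{j=0}^{h-1}\varphi^j(a)\log\theta(\varphi^js)$.
Then
\[
gz_a-z_a=\Tr_{E/\Q_p}(a\log\chi(g))\qquad(g\in G_L).
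\]
Applying Lemma \ref{lem:tate} to a basis of $E$, we find that $\log\chi$ vanishes on $G^w$ for large $w$.
Then $\chi(G^w)$ is finite, and it is trivial for still larger $w$.
Hence the extension $M/L$ cut out by $\chi$ has finite conductor.
Its Galois group is a closed subgroup of $\cO_E^\times$, so $\widehat M$ has trivial tilt by Proposition \ref{prop:abelian}.
But $G_M$ fixes $s$, and therefore fixes a nonzero element of $\fm^\flat$ by (P2).
\end{proof}

\begin{thm}\label{thm:periods}
Let $F\subseteq\Cp$ be a closed subfield with inertia group $I_F$.
Then $F$ has trivial tilt if and only if $(\Bs^{\varphi^h=p^d})^{I_F}\subseteq\Q_{p^h}$ for all $h\geq1$ and $d\in\Z$.
\end{thm}
\begin{proof}
If $G_F$ fixes a nonzero $x\in\fm^\flat$, then $\log[1+x]$ violates the condition for $h=d=1$.
Conversely, assume that $F$ has trivial tilt.
By Corollary \ref{cor:stable}, we may assume that $G_F=I_F$.
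By Theorem \ref{thm:tilt}, $G_F$ contains some $G^w$.
Let $b\in\Bs^{\varphi^h=p^d}$ be nonzero and invariant.

\emph{Step 1: the case $b\in\Bc$.}
By (P1), applied to $t$ and to $t^nb$ for large $n$, we can write $b=c\prod_ks_k^{n_k}$.
Here $c\in E^\times$, the $n_k$ are nonzero integers, and the $Es_k\subseteq P_1$ are distinct lines uniquely determined by $b$.
The group $G_F$ permutes these lines, so an open subgroup stabilizes each of them.
By Corollary \ref{cor:stable} and Proposition \ref{prop:lines}, we have
\[
b=c'\prod_{j=0}^{h-1}\varphi^j(t_E)^{m_j}\qquad(c'\in E^\times,\ m_j\in\Z).
\]
The invariance of $b$ shows that $\sum_jm_j\varphi^j$ vanishes on the open subgroup $\log\chi_E(G^w)$ of $E$.
By the independence of the automorphisms of $E$, all $m_j$ vanish.
Thus $b\in E$, and $d=0$.

\emph{Step 2: the general case.}
Choose $p^\flat\in\fm^\flat$ with $(p^\flat)^{(0)}=p$.
Then $\Bs=\Bc[\lambda]$, where
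\[
\varphi\lambda=p\lambda,\qquad g\lambda-\lambda=\log[g(p^\flat)/p^\flat]\in\Z_pt,
\]
and $N=-d/d\lambda$ commutes with $G$.
Suppose that $b$ has degree $n\geq1$ in $\lambda$.
Step 1 applies to $N^nb$, and shows that $N^nb\in E^\times$ and $d=hn$.
Hence $-N^{n-1}b/N^nb$ is an invariant element of the form $\lambda+c$, with $c\in\Bc^{\varphi^h=p^h}$.
The element $(\varphi-p)(\lambda+c)=\varphi c-pc$ of $\Bc^{\varphi^h=p^h}$ is invariant, so it vanishes by Step 1.

Write $c=t^{-k}c'$, with $c'\in(\Bc^+)^{\varphi=p^{k+1}}$ and $k\geq0$ minimal.
Suppose that $k\geq1$.
Then $\theta(c')\neq0$ by (P1) and (P3) for $h=1$.
From $gc-c\in\Z_pt$ we obtain $g\theta(c')=\varepsilon(g)^k\theta(c')$ for $g\in G_F$.
Lemma \ref{lem:tate}, applied to $\log\theta(c')$, shows that $\log\varepsilon$ vanishes on some $G^{w'}$, which is false.

Thus $k=0$, and $c=\log[y]$ for some $y\in1+\fm^\flat$.
The invariance of $\lambda+c$ now says that $\log[g(p^\flat y)/(p^\flat y)]=0$ for $g\in G_F$.
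By (P2), $G_F$ fixes the nonzero element $p^\flat y$ of $\fm^\flat$, a contradiction.
\end{proof}

\begin{cor}\label{cor:semistable}
Let $F\subseteq\Cp$ be a closed subfield with trivial tilt and $p^\infty\nmid[\underline F:\F_p]$.
Let $K\subseteq F$ be an MLF and $V$ a semi-stable representation of $G_K$.
If $0$ is not a weight of $\Ds(V)^{N=0}$, in the sense that no eigenvalue is a Weil integer of weight $0$, then
\[
\bigl((V\otimes_{\Q_p}\Bc)^{\varphi=1}\bigr)^{G_F}=0 .
\]
\end{cor}
\begin{proof}
Put $D=\Ds(V)$ and $\breve\Q_p=W(\overline\F_p)[1/p]$.
We have $V\otimes\Bc=(D\otimes\Bs)^{N=0}$.
By the Dieudonn\'e--Manin theorem, $D\otimes\breve\Q_p$ has a basis $(e_k)$ with $\varphi^he_k=p^{-d_k}e_k$ for some $h$ and $d_k$.
This basis is fixed by $I_F$.
Applying Theorem \ref{thm:periods} to the coordinates, we see that the space in question is $U^{G_F}$, where
\[
U=(D^{N=0}\otimes\breve\Q_p)^{\varphi=1}.
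\]
This is a finite-dimensional unramified representation of $G_K$ over $\Q_p$.
The arithmetic Frobenius acts on it as $(\varphi^f\otimes1)^{-1}$, where $f=[\underline K:\F_p]$, and so has no root of unity as an eigenvalue.
The image of $G_K$ has an open pro-$p$ subgroup.
Since $p^\infty\nmid[\underline F:\F_p]$, the image of $G_F$ is open in it.
Hence $U^{G_F}=0$.
\end{proof}

\section{Kummer-faithfulness of closed subfields of $\Cp$}

In this section, we transfer Yamamura's weight estimate to varieties over closed subfields of $\Cp$ and prove Theorem A.

\begin{defn}[{\cite[Definition 1.5]{Mo}, \cite[Definition 2.6]{OT}}]\label{def:KF}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item $k$ is \textbf{Kummer-faithful} if $\bigcap_{n\geq1}nA(k')=0$ for every finite extension $k'/k$ and every semi-abelian variety $A$ over $k'$.
\item $k$ is \textbf{quasi-highly Kummer-faithful} if $H^i(X,\Q_\ell)_{G_{k'}}=0$ for every finite extension $k'/k$, every proper smooth variety $X$ over $k'$, every prime $\ell$ and every $i>0$.
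\end{enumerate}
\end{defn}

In (i), it suffices to consider $\mathbb G_m$ and abelian varieties (cf.\ \cite[Proposition 2.3]{OT}).
Each of the two properties implies that $A(k')[\ell^\infty]$ is finite for every abelian variety $A$.
Indeed, otherwise this group contains $\Q_\ell/\Z_\ell$, and $V_\ell(A)^{G_{k'}}\neq0$.

\begin{thm}[Yamamura]\label{thm:Y}
Let $K$ be an MLF and $Y$ a proper smooth $K$-scheme of pure dimension $d$.
Let $i\neq2d$, and let $r\notin J(i,d)$ be an integer.
\begin{enumerate}
\item For $\ell\neq p$, we have $H^i(Y,\Q_\ell(r))^{G_K}=0$.
\item If $H^i(Y,\Q_p)$ is semi-stable, then $2r$ is not a weight of $\Ds(H^i(Y,\Q_p))^{N=0}$.
\end{enumerate}
\end{thm}
\begin{proof}
We may enlarge $K$ and, by de Jong's alterations, assume that $Y$ is a projective variety.
Assertion (i) is part of \cite[Theorem A]{Ya}.
For (ii), \cite[Proposition 1.14]{Ya}, combined with alterations, states that for a projective smooth variety of dimension $n\geq1$, the kernel of $N$ on $\Ds(H^n)$ has weights in $[0,2n-1]$.
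For $1\leq i\leq d$, apply this to a smooth linear section of $Y$ of dimension $i$, to which $H^i$ restricts injectively.
For $d<i<2d$, use the hard Lefschetz isomorphism $H^i\cong H^{2d-i}(d-i)$.
The case $i=0$ is clear.
\end{proof}

In the remainder of this section, $F=\widehat L$ is a closed subfield of $\Cp$.
We call a scheme over $\cO_F$ \emph{semi-stable} if it is covered by finitely many \'etale charts, each of which is \'etale over
\begin{equation}\label{eq:chart}
\Spec\cO_F[t_0,\dots,t_d]/(t_0\cdots t_s-\varpi)\qquad(0\neq\varpi\in\fm_F).
\end{equation}
We use the following two results.

\begin{enumerate}[label=(S\arabic*)]
\item For a proper variety $X$ over $F$, there are a finite extension $F'/F$, a proper semi-stable scheme $\fX$ over $\cO_{F'}$ and an alteration $\fX_{F'}\to X_{F'}$.
This is \cite[Theorem 5.2.19]{ALPT}, where ``polystable'' becomes ``semi-stable'' because the value group has rational rank one.
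Indeed, the polyhedral complex in its proof is then rational, and can be subdivided by \cite[Chapter III]{KKMS} (cf.\ \cite[\S1.2]{ALPT}).
\item For a proper semi-stable scheme $\fX$ over $\cO_{\Cp}$, there is a $\varphi$-equivariant isomorphism
\[
H^i(\fX_{\Cp},\Q_p)\otimes\Bc\cong H^i_{\text{log-crys}}(\fX_{\cO_{\Cp}/p}/A_{\mathrm{crys}})\otimes_{A_{\mathrm{crys}}}\Bc ,
\]
which is functorial, also with respect to the action of $G$ on $\cO_{\Cp}$ (cf.\ \cite[Theorem 2.3 and Corollary 5.43]{CK}).
The log structure is the pull-back of $\mathcal M=\cO\cap\cO[1/p]^\times$ from the $p$-adic completion of $\fX$.
\end{enumerate}

Part (i) of the next proposition is a form of Kisin's local constancy theorem \cite{Ki}.

\begin{prop}\label{prop:approx}
Let $X$ be a $d$-dimensional proper smooth variety over $F$, and let $\ell$ be a prime.
Then there are a finite extension $F'/F$, an MLF $K\subseteq F'$ and a proper smooth $K$-scheme $Y$ of pure dimension $d$ such that, for all $i$, the following assertions hold:
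\begin{enumerate}
\item If $\ell\neq p$, then $H^i(X,\Q_\ell)$ embeds $G_{F'}$-equivariantly in $H^i(Y,\Q_\ell)$.
\item If $\ell=p$, then $H^i(X,\Q_p)\otimes\Bc$ embeds $(\varphi,G_{F'})$-equivariantly in $H^i(Y,\Q_p)\otimes\Bc$.
\end{enumerate}
\end{prop}
\begin{proof}
Pull-back along an alteration of $X$ is injective on cohomology.
By (S1), we may therefore enlarge $F$ and assume that $X$ is the generic fiber of a proper semi-stable scheme $\fX$.
Since $F$ and $L$ have the same value group, we may assume that all $\varpi$ in \eqref{eq:chart} lie in an MLF $K_1\subseteq L$.
Fix an integer $m$ larger than their valuations.

The scheme $\fX$ and its charts descend to a proper scheme $\fX_R$ with charts of the same form over a finitely generated $\cO_{K_1}$-subalgebra $R\subseteq\cO_F$.
Put $S=\Spec R[1/p]$.
The inclusion $R\subseteq F$ is a point $x\in S(F)$ lying over the generic point, so $S$ is smooth at $x$.
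Choose \'etale coordinates at $x$, and approximate their values by elements of $L$.
The inverse function theorem gives points $x'\in S(F)$ arbitrarily close to $x$ which are algebraic over $L$, and hence lie in $S(L)$.
For $x'$ close enough to $x$, we obtain a homomorphism $R\to\cO_K$, with $K\subseteq L$ an MLF, which is congruent to $x$ modulo $p^{m+1}$.
Put $\mathfrak Y=\fX_R\otimes_R\cO_K$ and $Y=\mathfrak Y_K$.
Then $\fX$ and $\mathfrak Y_{\cO_F}$ are semi-stable and are isomorphic modulo $p^{m+1}$.

(i) Let $\mathcal F$ be the direct sum of the $\Z_\ell$-cohomology sheaves of the proper smooth family over $S$, modulo torsion.
Choose a closed polydisc neighborhood of $x$ in $S_F^{\mathrm{an}}$, with Tate algebra $\mathcal T$, so small that $\mathcal F/\ell$ becomes constant over $\overline{\mathcal T}=\mathcal T\otimes_F\overline F$.
This is again possible by the inverse function theorem.
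The monodromy group of $\mathcal F$ over $\overline{\mathcal T}$ is then a pro-$\ell$ group.
The domain $\overline{\mathcal T}$ has trivial Picard group and its units are $\ell$-th powers, so it has no connected \'etale $\Z/\ell$-cover.
Thus this monodromy group is trivial, and $\mathcal F|_{\Spec\mathcal T}$ is pulled back from $\Spec F$.
It suffices to take $x'$ in the polydisc.

(ii) By (S2), it suffices to show that the log structure $\mathcal M/(1+p\cO)$ on $\fX_{\cO_{\Cp}/p}$ is functorially determined by the scheme $\fX_{\cO_{\Cp}/p^{m+1}}$.
Let $\mathcal M_m\subseteq\mathcal M$ be the subsheaf of divisors of $p^m$.
A section of $\cO$ lies in $\mathcal M_m$ if and only if it divides $p^m$ modulo $p^{m+1}$.
Two such sections which agree modulo $p^{m+1}$ differ by a factor in $1+p\cO$.
Hence the reduction modulo $p^{m+1}$ determines $\mathcal M_m/(1+p\cO)$, together with its partially defined product, its map to $\cO/p$ and its sections coming from $\cO_{\Cp}$.

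By \cite[Claim 1.6.1]{CK}, $\mathcal M$ is locally generated by the units, by $t_0,\dots,t_s$, and by the constants of valuation at most $m$.
The relations are generated by those for units and for constants, and by $t_0\cdots t_s=\varpi$; all can be written using products which stay in $\mathcal M_m$.
Thus $\mathcal M/(1+p\cO)$ is the universal sheaf of monoids generated by the partial monoid $\mathcal M_m/(1+p\cO)$.
The same holds for $\mathfrak Y$, and this proves (ii).
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $X$ be a $d$-dimensional proper smooth variety over $F$.
Let $i\neq2d$, and let $r\notin J(i,d)$ be an integer.
\begin{enumerate}
\item If $\ell\neq p$ and $\ell^\infty\nmid[L:\Q_p]$, then $H^i(X,\Q_\ell(r))^{G_F}=0$.
\item If $F$ has trivial tilt and $p^\infty\nmid[\underline F:\F_p]$, then
\[
H^i(X,\Q_p(r))^{G_F}\subseteq\bigl((H^i(X,\Q_p(r))\otimes\Bc)^{\varphi=1}\bigr)^{G_F}=0 .
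\]
\end{enumerate}
\end{thm}
\begin{proof}
The hypotheses are preserved by finite extensions of $F$ (cf.\ Corollary \ref{cor:stable}).
By Proposition \ref{prop:approx}, we may replace $X$ by a scheme $Y$ over an MLF $K\subseteq F$.
We may also assume that $H^i(Y,\Q_p)$ is semi-stable.

In (i), the image of $G_K$ has an open pro-$\ell$ subgroup, so the image of $G_F$ is open in it.
Thus the assertion follows from Theorem \ref{thm:Y}(i) over a finite extension of $K$.
Assertion (ii) follows from Theorem \ref{thm:Y}(ii) and Corollary \ref{cor:semistable}.
\end{proof}

\begin{lem}\label{lem:elliptic}
Assume that $V_\ell(A)^{G_{L'}}=0$ for all elliptic curves $A$ over $\Q_p$, all primes $\ell$ and all finite extensions $L'/L$.
Then $\ell^\infty\nmid[L:\Q_p]$ for all $\ell\neq p$, and $p^\infty\nmid[\underline L:\F_p]$.
\end{lem}
\begin{proof}
Let $A$ be the canonical lift of an ordinary elliptic curve over $\F_p$.
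For every $\ell$, including $p$, the representation $V_\ell(A)$ has a nonzero unramified subrepresentation.
If $\ell^\infty$ divides $[\underline L:\F_p]$, then $G_L$ acts on it through a finite group, contrary to the assumption.

Suppose that $\ell\neq p$ and that $\ell^\infty$ divides the ramification index of $L$.
Let $A$ be the Tate curve with parameter $p$.
Then the inertia group of $L$ acts trivially on $V_\ell(A)$, so $G_L$ acts through a procyclic group.
Since $V_\ell(A)$ has a trivial quotient, a topological generator has the eigenvalue $1$.
Thus $V_\ell(A)^{G_L}\neq0$, again a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Conditions \textup{(i)--(v)} of Theorem A are equivalent.
\end{thm}
\begin{proof}
Condition (v) is preserved by finite extensions, so (v)$\Rightarrow$(iii) is Theorem \ref{thm:vanishing}.
The implication (iii)$\Rightarrow$(ii) follows from Poincar\'e duality, with $r=d$.
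We noted (i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iv) after Definition \ref{def:KF}.

(iv)$\Rightarrow$(v): The conditions on the degrees follow from Lemma \ref{lem:elliptic}.
If $G_F$ fixes a nonzero $x\in\fm^\flat$, then $x^{(m)}$ defines an $F$-rational point of order $p^m$ on the Tate curve with parameter $x^{(0)}$, for every $m$.
Hence the tilt is trivial.

(v)$\Rightarrow$(i): It suffices to treat $\mathbb G_m$ and abelian varieties over $F$ itself.
Since multiplication by $p$ has finite fibers, a $p$-divisible point has a compatible system of $p$-power division points.

Let $a\in F^\times$ be divisible.
Since the tilt is trivial, $a$ is a unit.
Write $a=\zeta a_1$, where $\zeta$ is a root of unity of order prime to $p$ and $a_1\in1+\fm_F$.
Then $a_1=y^{(0)}$ for some $G_F$-invariant $y\in1+\fm^\flat$, so $a_1=1$.
All primary components of $\underline F^\times$ are finite by (v), so $\zeta=1$.

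Let $A$ be an abelian variety over $F$ of dimension $g\geq1$, and put
\[
A^\circ=\{P\in A(\Cp)\mid p^nP\to0\}.
\]
The value group of $\Cp$ is $\Q$ and its residue field is $\overline\F_p$.
Hence Raynaud's uniformization \cite{BL} shows that the quotient of $A(\Cp)$ by any open subgroup is torsion.
Consequently, $A(\Cp)$ is the direct sum of $A^\circ$ and the prime-to-$p$ torsion subgroup.
By \cite{Fa}, $A^\circ$ is $G_F$-equivariantly the pull-back of the logarithm
\[
T_p(A)(-1)\otimes_{\Z_p}(1+\fm_{\Cp})\longrightarrow T_p(A)(-1)\otimes_{\Z_p}\Cp
\]
along the Hodge--Tate inclusion of $\operatorname{Lie}(A)\otimes_F\Cp$.
Taking inverse limits under multiplication by $p$ and using (P2), we obtain equivariant injections
\[
\varprojlim_pA^\circ\hookrightarrow T_p(A)(-1)\otimes(\Bc^+)^{\varphi=p}\hookrightarrow(V_p(A)\otimes\Bc)^{\varphi=1},
\]
where $\Z_p(-1)$ is identified with $\Z_pt^{-1}$.
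Since $V_p(A)\cong H^{2g-1}(A,\Q_p(g))$, the last space has no nonzero invariants by Theorem \ref{thm:vanishing}(ii).
Thus a divisible element of $A(F)$ has trivial component in $A^\circ$, and is torsion.
All primary components of the torsion subgroup of $A(F)$ are finite by (iii), so this element is zero.
\end{proof}

\begin{cor}
Let $k$ be a finitely generated extension of $F$.
Then $k$ is Kummer-faithful if and only if it is quasi-highly Kummer-faithful, if and only if $F$ satisfies condition \textup{(v)} of Theorem A.
\end{cor}
\begin{proof}
Both properties pass to subfields.
They pass to finitely generated extensions by \cite[Remark 1.5.4]{Mo} and \cite[Theorem B]{Ya}, respectively.
\end{proof}

\section{Algebraic extensions of $\Q_p$}

In this section, we prove Theorems C and D.

Let $\deg:G\to\Z_p$ be the unramified homomorphism which sends the arithmetic Frobenius to $1$.
For $\pi\in\Q_p^\times$ not a root of unity, put
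\[
\psi_\pi=v(\pi)\log\varepsilon+(\log\pi)\deg\ :\ G\longrightarrow\Q_p .
\]
This homomorphism is nonzero and kills the image of $\pi$ under the reciprocity map.
Thus it cuts out $L_\pi$.

Let $K$ be an MLF with residue degree $f$, and let $\chi:G_K\to\Z_p^\times$ be a crystalline character.
Then $\chi=\varepsilon^n\eta$ with $\eta$ unramified, and $\Ds(\chi^{-1})$ has the eigenvalue $\pi(\chi)=p^{nf}\eta(\mathrm{Frob}_K)$, where $\mathrm{Frob}_K$ is the arithmetic Frobenius.
If $\pi(\chi)$ is not a root of unity, we therefore have
\begin{equation}\label{eq:char}
f\log\chi=\psi_{\pi(\chi)}|_{G_K}.
\end{equation}

\begin{lem}\label{lem:weights}
Let $X$ be a $d$-dimensional proper smooth variety over $K$, and let $i>0$.
Assume that $H^i(X,\Q_p)$ is semi-stable, and let $Q$ be a crystalline quotient of it.
Then the eigenvalues of $\Ds(Q)$ are $p^f$-Weil integers with weights in $[1,2i]$.
\end{lem}
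\begin{proof}
By alterations and the $p$-adic weight spectral sequence (cf.\ \cite[\S1]{Ya}), all eigenvalues of $\Ds(H^i)$ are $p^f$-Weil integers with weights in $[0,2i]$.
The dual of $\Ds(Q)$ lies in the kernel of $N$ on $\Ds(H^{2d-i}(d))$.
Thus weight $0$ is excluded by Theorem \ref{thm:Y}(ii).
\end{proof}

\begin{lem}\label{lem:realize}
Let $\pi\in\Q_p$ be a Weil integer of weight $w>0$.
Then there are an abelian variety $A$ over an MLF, an integer $i>0$ and a rank one direct summand $\chi^{-1}$ of $H^i(A,\Q_p)$ such that $\chi$ is crystalline and $\pi(\chi)$ is a positive power of $\pi$.
\end{lem}
\begin{proof}
Let $\mathcal E\subseteq\Q_p$ be generated by $\pi$ and an imaginary quadratic field in which $p$ splits.
Then $\mathcal E$ is a CM field, and complex conjugation fixes no prime $\mathfrak p\mid p$.
Normalize $v_{\mathfrak p}(p)=1$.
Let $\Phi$ run over the sets of primes which contain exactly one member of each pair $\{\mathfrak p,\overline{\mathfrak p}\}$ above $p$.

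Let $k$ be the class number of $\mathcal E$.
Choose a generator $\beta_\Phi$ of $\prod_{\mathfrak p\in\Phi}\mathfrak p^{ke_{\mathfrak p}}$, where $e_{\mathfrak p}$ is the ramification index, and put $\alpha_\Phi=p^k\beta_\Phi/\overline\beta_\Phi$.
Then $\alpha_\Phi$ is a $q$-Weil integer of weight one for $q=p^{2k}$.
Its valuation is $2k$ on $\Phi$ and $0$ elsewhere.

The numbers $v_{\mathfrak p}(\pi)$ are nonnegative, and $v_{\mathfrak p}(\pi)+v_{\overline{\mathfrak p}}(\pi)=w$.
Hence the function $\mathfrak p\mapsto v_{\mathfrak p}(\pi)/w$ is a rational convex combination of the characteristic functions of the sets $\Phi$.
Clearing denominators and applying Kronecker's theorem, we obtain
\[
\pi^M=\prod_\Phi\alpha_\Phi^{m_\Phi}\qquad(M\geq1,\ m_\Phi\geq0).
\]
By Honda--Tate theory, $\alpha_\Phi$ is a Frobenius eigenvalue of an ordinary abelian variety over $\F_q$.
Let $A_\Phi$ be its canonical lift.
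Then $H^1(A_\Phi,\Q_p)=U\oplus U'(-1)$, with $U$ and $U'$ unramified and semisimple.
Since $\alpha_\Phi\in\Q_p$, there is a rank one summand $\chi_\Phi^{-1}$ with $\pi(\chi_\Phi)=\alpha_\Phi$.
Take $A=\prod A_\Phi^{m_\Phi}$, $i=\sum m_\Phi$ and $\chi=\prod\chi_\Phi^{m_\Phi}$.
\end{proof}

\begin{thm}\label{thm:galois}
Let $L$ be a Galois extension of an MLF.
Then $L$ is quasi-highly Kummer-faithful if and only if $\ell^\infty\nmid[L:\Q_p]$ for all $\ell\neq p$ and $L\not\supseteq L_\pi$ for all Weil integers $\pi\in\Q_p$ of positive weight.
\end{thm}
\begin{proof}
The condition on the degree is necessary by Lemma \ref{lem:elliptic}.
If $L\supseteq L_\pi$, then the character of Lemma \ref{lem:realize} is trivial on an open subgroup of $G_L$ by \eqref{eq:char}.
Hence the second condition is also necessary.

Conversely, assume both conditions.
For $\ell\neq p$, the coinvariants vanish by Theorem \ref{thm:vanishing}(i) and Poincar\'e duality.
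Suppose that $H^i(X,\Q_p)$, with $i>0$, has nonzero coinvariants over a finite extension of $L$.
Choose an MLF $K$ such that $X$ is defined over $K$, its cohomology is semi-stable, $LK/K$ is Galois, and $Q=H^i(X,\Q_p)_{G_{LK}}$ is nonzero.
Then $Q$ is a $G_K$-equivariant quotient, say of dimension $m$.
The character $\chi^{-1}=\det Q$ is a quotient of $H^{im}(X^m,\Q_p)$.
It is semi-stable of rank one, hence crystalline.
By Lemma \ref{lem:weights}, $\pi(\chi)$ is a Weil integer of positive weight.
By \eqref{eq:char}, $\psi_{\pi(\chi)}$ vanishes on $G_{LK}$, and therefore on $G_L$.
This contradicts the second condition.
\end{proof}

\begin{prop}\label{prop:ex1}
Let $\alpha\in\Z_p^\times$ be the unit root of $T^2-T+p$.
Let $n\geq3$, and put $\pi=p\alpha^{n-2}$.
Then $L_\pi$ is Kummer-faithful but not quasi-highly Kummer-faithful.
The coinvariants in Definition \ref{def:KF}\textup{(ii)} vanish for $0<i<n/2$.
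\end{prop}
\begin{proof}
The number $\pi$ is a Weil integer of weight $n$, so $L_\pi$ is not quasi-highly Kummer-faithful by Theorem \ref{thm:galois}.
For $\ell\neq p$, the coinvariants vanish in all positive degrees by Theorem \ref{thm:vanishing}(i).

Suppose that they do not vanish for $\ell=p$ in degree $i>0$.
Take $K$ and $Q$ as in the preceding proof.
The action of $G_K$ on $Q$ factors through $\psi_\pi$.
Thus $Q\otimes\Qbar$ has a rank one quotient $\chi^{-1}$ with $\log\chi=c\psi_\pi$ for some $c\in\Qbar$.
Since $v(\pi)=1$, we have $\log\chi=c\log\varepsilon$ on the inertia group.
As $\chi$ is Hodge--Tate, $c$ is an integer.
After enlarging $K$, the character $\chi$ takes values in $\Z_p^\times$.
By \eqref{eq:char}, $\pi(\chi)$ equals $\pi^{fc}$ up to a root of unity, and so has weight $cn$ with respect to $p^f$.
Lemma \ref{lem:weights} gives $1\leq cn\leq2i$.
Hence $i\geq n/2$.

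In particular, over finite extensions of $L_\pi$, abelian varieties have finite $\ell$-primary torsion for every $\ell$.
The same holds for $\mathbb G_m$: for $\ell=p$, this is because $\log\pi\neq0$, so that $\log\varepsilon$ does not vanish on the kernel of $\psi_\pi$.
For a Galois extension of an MLF, this finiteness is equivalent to Kummer-faithfulness by \cite[Propositions 2.3 and 2.4]{OT}.
\end{proof}

\begin{prop}\label{prop:ex2}
Let $L$ be obtained by adjoining to $\Q_p$ one compatible system of $p$-power roots of $1+p$.
Then $L$ is quasi-highly Kummer-faithful but not Kummer-faithful.
\end{prop}
\begin{proof}
The element $1+p$ is divisible in $L^\times$, so $L$ is not Kummer-faithful.
The field $\widetilde L=L(\mu_{p^\infty})$ is cut out by the Kummer extension
\[
0\to\Q_p(1)\to W\to\Q_p\to0
\]
attached to $1+p$.
Thus Theorem \ref{thm:vanishing}(i) settles the primes $\ell\neq p$.

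Suppose that the dual $V$ of some $H^i(X,\Q_p)$, with $i>0$, contains a nonzero vector $y$ fixed by $G_{LK}$.
Here $K$ is an MLF over which $X$ is defined and $V$ is semi-stable.
The Lie algebra of $\Gal(\widetilde LK/K)$ acts on $V^{G_{\widetilde LK}}$.
It has a basis $\mathsf h,\mathsf n$ with $[\mathsf h,\mathsf n]=\mathsf n$, where $\mathsf h$ spans the Lie algebra of $\Gal(\widetilde LK/LK)$.
We have $\mathsf hy=0$, and hence $\mathsf h\,\mathsf n^jy=j\,\mathsf n^jy$.
Let $k$ be maximal with $\mathsf n^ky\neq0$.
The span of $y,\mathsf ny,\dots,\mathsf n^ky$ is isomorphic to $\Sym^kW$ as a representation of the Lie algebra.
After enlarging $K$, it is isomorphic to $\Sym^kW$ as a representation of $G_K$.

Since $1+p$ is a unit, $W$ is crystalline.
Thus $(\Sym^kW)^\vee$ is a crystalline quotient of $H^i(X,\Q_p)$ with the eigenvalue $1$.
This contradicts Lemma \ref{lem:weights}.
\end{proof}

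\end{document}
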